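\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{A short proof of Atiyah's conjecture\\
for four points in Euclidean three-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eastwood and Norbury showed, using computer algebra, that the Atiyah
determinant of four points in Euclidean three-space never vanishes. We give
an elementary proof in which no determinant is expanded. Minimising a linear
function shows that a counterexample would be planar, and counting turns round
a circle rules this out.
\end{abstract}

Take $n$ distinct points in $\R^3$ and identify the sphere of directions with
the Riemann sphere. To each point attach a binary form of degree $n-1$ whose
zeroes are the directions from that point to the others. Atiyah~\cite{a1,a2}
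conjectured that these $n$ forms are linearly independent, and proved it for
$n=3$.

Eastwood and Norbury~\cite{en} settled the case $n=4$ by expanding the
determinant of the forms with Maple and bounding its real part from below.
Building on their formula, Bou Khuzam and Johnson~\cite{bj} proved the sharper
four-point inequalities conjectured by Atiyah and Sutcliffe~\cite{as}; see also
Svrtan~\cite{s}. Malkoun~\cite{m2} later proved independence without a
computer. He writes the Gram matrix of the four forms as a sum of four Hadamard
products and deduces its positivity from the three-point inequality and several
explicit determinant identities.

The proof below needs only the normal forms of a binary cubic and the cyclic
order of directions in a plane. Its closest predecessor is another paper of
Malkoun~\cite{m1}, on four points in hyperbolic space that are either
non-coplanar or have one point in the convex hull of the others. The passage to
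an annihilating trilinear form and the division into cases by the zeroes of its
cubic are found there, as is the use of convexity for a double zero. For three
simple zeroes, \cite{m1} sorts configurations into types and applies the
theorems of Gauss--Lucas and Grace--Walsh--Szeg\H{o}. The new steps here are
the use of the linear function in~(\ref{height}), which handles all non-planar
configurations at once, and Theorem~\ref{planar}, which handles all planar
ones, convex quadrilaterals included.

\section{Reformulation}

As in~\cite{en}, write $\R^3=\R\times\C$, the first factor being vertical, and
define the Hopf map $h\colon\C^2\to\R^3$ by
\[
h(w_1,w_2)=\bigl(\tfrac12(|w_1|^2-|w_2|^2),\;w_1\bar w_2\bigr).
\]
It induces a homeomorphism from $\mathbb{CP}_1$ to the sphere of directions and
carries the action of $\mathrm{SU}(2)$ to rotations of~$\R^3$. Given distinct
points $x_1,\dots,x_4$, choose for each $i\ne j$ a vector $w_{ij}\in\C^2$,
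necessarily non-zero, with
\[
h(w_{ij})=x_j-x_i .
\]
Let $M$ be the matrix whose $i$th column is the symmetric product
\[
\textstyle w_{ij}\odot w_{ik}\odot w_{il}\in\bigodot^3\C^2\cong\C^4,
\qquad\{i,j,k,l\}=\{1,2,3,4\}.
\]
The \emph{Atiyah determinant} is $\det M$, with a certain convention for the
phases of the~$w_{ij}$. A change of phases only rescales the columns, so we
shall not need this convention.

If $\det M=0$, then a non-zero linear functional kills every column. In other
words, there is a non-zero symmetric trilinear form $T$ on $\C^2$ with
\begin{equation}\label{kill}
T(w_{ij},w_{ik},w_{il})=0\qquad\text{for every }i.
\end{equation}
The form $T$ is determined by the cubic $f(w)=T(w,w,w)$. Up to a non-zero
factor, $f$ has one of two shapes, where $a$ and $b$ are independent linear
forms:
\begin{itemize}
\item[(i)] $f=a^3-\mu b^3$, where $|\mu|\le1$ and the coefficient vectors of
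$a$ and $b$ have unit length;
\item[(ii)] $f=a^2b$.
\end{itemize}
Indeed, if $f$ has exactly two distinct zeroes in $\mathbb{CP}_1$, we
have~(ii). If it has only one, we have (i) with $\mu=0$. If it has three, a
M\"obius transformation takes them to the cube roots of unity, so $f$ is a
combination of the cubes of two independent linear forms. Scaling these forms
to unit length and dividing $f$ by a coefficient of largest modulus gives~(i).

\section{The case $n=4$}

\begin{thm}[Eastwood--Norbury]\label{main}
The Atiyah determinant of four distinct points of\/ $\R^3$ never vanishes.
\end{thm}

\begin{proof}
Suppose that it vanishes, and take $T$ and $f$ as above.

\smallskip
\noindent\emph{Case} (i). Here (\ref{kill}) reads
\begin{equation}\label{product}
\prod_{j\ne i}a(w_{ij})=\mu\prod_{j\ne i}b(w_{ij})\qquad\text{for every }i.
\end{equation}
The non-zero Hermitian form $|a|^2-|b|^2$ has trace zero, because $a$ and $b$
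have equal length. It is therefore a real combination of $|w_1|^2-|w_2|^2$ and
the real and imaginary parts of $w_1\bar w_2$. That is, it equals $\ell\circ h$
for a non-zero linear function $\ell\colon\R^3\to\R$, and so
\begin{equation}\label{height}
|a(w_{ij})|^2-|b(w_{ij})|^2=\ell(x_j)-\ell(x_i).
\end{equation}
Choose $i$ with $\ell(x_i)$ least. For each $j\neq i$ we then have
$|a(w_{ij})|\ge|b(w_{ij})|$, and hence $a(w_{ij})\ne0$, since $a$ and $b$
vanish together only at the origin. As $|\mu|\le1$, equation (\ref{product})
forces all three inequalities to be equalities. Thus the four points lie in one
level plane of~$\ell$.

The Hopf map identifies the directions in this plane with the circle $|a|=|b|$
in $\mathbb{CP}_1$. Hence $a/b$ defines a homeomorphism $\varphi$ from these
directions to the unit circle in~$\C$. If $u_{ij}$ denotes the direction from
$x_i$ to $x_j$, then (\ref{product}) says that
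$\prod_{j\ne i}\varphi(u_{ij})=\mu$ for every~$i$. This is impossible by
Theorem~\ref{planar} below.

\smallskip
\noindent\emph{Case} (ii). Acting by $\mathrm{SU}(2)$, which rotates the
configuration, we may take $a$ to be a multiple of~$w_2$. After scaling,
$f=3w_1w_2^2-cw_2^3$ for some $c\in\C$. With $w_{ij}=(p_{ij},q_{ij})$, equation
(\ref{kill}) becomes
\begin{equation}\label{double}
p_{ij}q_{ik}q_{il}+q_{ij}p_{ik}q_{il}+q_{ij}q_{ik}p_{il}
=c\,q_{ij}q_{ik}q_{il}.
\end{equation}
Let $z_i\in\C$ be the horizontal coordinate of~$x_i$. Then
$p_{ij}\bar q_{ij}=z_j-z_i$, and $q_{ij}=0$ precisely when $x_j$ is vertically
above~$x_i$.

If some vertical line contains more than one of the points, let $x_i$ be the
second highest on it. Exactly one of $q_{ij},q_{ik},q_{il}$ vanishes, so
exactly one term of (\ref{double}) is non-zero, which is absurd. Hence the
$z_i$ are distinct and no $q_{ij}$ vanishes. Dividing (\ref{double}) by
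$q_{ij}q_{ik}q_{il}$ gives
\[
\sum_{j\ne i}\frac{z_j-z_i}{|q_{ij}|^2}=c\qquad\text{for every }i.
\]
Apply a real-linear function $\lambda\colon\C\to\R$ that is not constant on
the~$z_i$. Taking $i$ with $\lambda(z_i)$ least gives $\lambda(c)>0$, while
taking $i$ with $\lambda(z_i)$ greatest gives $\lambda(c)<0$, a contradiction.
\end{proof}

This argument covers every configuration of four distinct points, but it is
qualitative: it does not recover the lower bounds for $|\det M|$ that come from
the calculations in~\cite{bj,en}.

\section{The planar case}

It remains to prove the fact of plane geometry used in Case~(i).

\begin{thm}\label{planar}
Let $x_1,\dots,x_4$ be distinct points of a plane and let $u_{ij}$ be the
direction from $x_i$ to~$x_j$. If $\varphi$ is any homeomorphism from the
circle of directions to the unit circle in $\C$, then the four numbers
$P_i=\prod_{j\ne i}\varphi(u_{ij})$ are not all equal.
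\end{thm}

\begin{proof}
Suppose that they are equal, and orient the plane so that $\varphi$ preserves
anticlockwise order. The convex hull of the points is a segment, a
quadrilateral or a triangle.

\smallskip
\noindent\emph{A segment.} Number the points in order along it and put
$u=u_{12}$. Then $P_1=\varphi(u)^3$ differs from
$P_2=\varphi(-u)\varphi(u)^2$.

\smallskip
\noindent\emph{A quadrilateral.} Number the vertices anticlockwise, modulo~$4$.
As $i$ runs through $1,2,3,4$ and back to~$1$, each of the directions
\[
u_{i,i+1},\qquad u_{i,i+2},\qquad u_{i,i+3}
\]
makes one full turn in four strictly anticlockwise steps. (The first follows
the sides, the third follows the reversed sides, and the second points from the
crossing of the diagonals to~$x_{i+2}$.) The same is true of their images
under~$\varphi$. Adding the angles turned, we see that the argument of $P_i$
increases by a total of $6\pi$ in four positive steps. But the $P_i$ are equal,
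so each step is at least $2\pi$, a contradiction.

\smallskip
\noindent\emph{A triangle.} Let the vertices be $x_1,x_2,x_3$, numbered
anticlockwise, with $x_4$ inside or on a side. The six directions
$u_{12},u_{13},u_{23},u_{21},u_{31},u_{32}$ are distinct and occur
anticlockwise in this order. For $\{i,j,k\}=\{1,2,3\}$, the direction $u_{i4}$
lies in the closed angle spanned by $u_{ij}$ and $u_{ik}$, and so $u_{4i}$ lies
in that spanned by $u_{ji}$ and~$u_{ki}$. We may therefore choose arguments
$\theta_{ij}$ of the numbers $\varphi(u_{ij})$ so that
\begin{align*}
&\theta_{12}\le\theta_{14}\le\theta_{13}\;\le\;\theta_{43}\\
\le{}\;&\theta_{23}\le\theta_{24}\le\theta_{21}\;\le\;\theta_{41}\\
\le{}\;&\theta_{31}\le\theta_{34}\le\theta_{32}\;\le\;\theta_{42}
\;\le\;\theta_{12}+2\pi.
\end{align*}
Put $m_i=\frac13\sum_{j\ne i}\theta_{ij}$. Since the $P_i$ are equal, the four
means $m_i$ are congruent modulo $2\pi/3$. In each row above, the first entry
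is strictly less than the third, so
\[
m_1<\theta_{43}<m_2,\qquad
m_2<\theta_{41}<m_3,\qquad
m_3<\theta_{42}<m_1+2\pi.
\]
The congruence now forces $m_2=m_1+2\pi/3$ and $m_3=m_1+4\pi/3$. Averaging the
three displayed inequalities then gives $m_2<m_4<m_2+2\pi/3$, contradicting the
congruence of $m_2$ and~$m_4$.
\end{proof}

The restriction to four points already matters in the normal forms (i)
and~(ii). For $n$ points the annihilating form has degree $n-1$ and so has $n$
coefficients, whereas sums of two powers of linear forms depend on only four
parameters. The method therefore does not extend as it stands to $n\ge5$.

\end{document}
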